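\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[parfill]{parskip}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\mZ}{\mathbb{Z}}
\newcommand{\mC}{\mathbb{C}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cD}{\mathcal{D}}

\begin{document}

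\title[Diagram twists and Hecke categories]{Diagram twists and derived equivalences\\ of Hecke categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We ask whether a Coxeter system is determined by its Hecke category, the monoidal homotopy category of Soergel bimodules. For Kac--Moody groups we prove that the answer is yes in characteristic zero and no in every positive characteristic. The counterexamples come from diagram twists, which we lift to monoidal equivalences. In the other direction, we show that every monoidal equivalence yields an angle-preserving isomorphism of Coxeter groups. This reduces the classification of all Hecke categories to M\"uhlherr's twist conjecture.
\end{abstract}

\maketitle

\noindent\textbf{MSC 2020:} 20C08, 20F55, 18G80, 17B67

\noindent\textbf{Keywords:} Soergel bimodules, Rouquier complexes, derived equivalences, diagram twists, Kac--Moody groups

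\section{Introduction and main results}

Let $(W,S)$ be a Coxeter system of finite rank, acting by reflections on a vector space $V$ over a field $\Bbbk$. Under a mild condition, the \emph{Hecke datum} $\fd=(W,S,V)$ has a monoidal category $\cS(\fd)$ of Soergel bimodules, see \cite{So,Ab1}. We call $\cH(\fd)=\cK^b(\cS(\fd))$ the \emph{Hecke category} and write $\overline{\cH}(\fd)$ for its non-equivariant version. For a Kac--Moody group, these are the equivariant and the Schubert-constructible mixed derived categories of the flag variety, see \cite{RW,AMRW}. The latter plays the role of the derived category of a graded block of category~$\cO$.

The additive category $\cS(\fd)$ remembers $S$ through its indecomposable objects. The category $\cH(\fd)$ has no preferred additive subcategory, which raises an isomorphism problem: \emph{does the Hecke category determine the Coxeter system?} The corresponding problems for Coxeter groups and Artin groups have a long history, see \cite{BMMN,Mu,CP}. For Hecke categories we know of no earlier reconstruction theorem, and of no equivalence which changes the Coxeter system.

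We answer the question for Kac--Moody groups over every field. Throughout, $\cH(\fd)\cong\cH(\fd')$ refers to a $\Bbbk$-linear triangulated monoidal equivalence which respects the grading shift. The first result is a reconstruction theorem.

\begin{mainthm}
Let $\Bbbk$ have characteristic zero and let $\fd,\fd'$ be Kac--Moody data. Then $\cH(\fd)\cong\cH(\fd')$ if and only if $\fd\cong\fd'$.
\end{mainthm}

In positive characteristic, arbitrarily many Coxeter systems can share one Hecke category.

\begin{mainthm}
Fix integers $n,N\ge2$. To every tree $\Gamma$ with $n$ vertices one can attach a Kac--Moody root datum such that the following holds.
\begin{enumerate}[$($i$)$]
\item Its Cartan matrix is symmetric, with entries $-1$ on the edges of $\Gamma$ and entries at most $-2$ in all other off-diagonal positions. In particular, non-isomorphic trees give non-isomorphic Coxeter systems.
\item Over any field whose characteristic is a prime divisor of $N$, the resulting Hecke data satisfy, for all $\Gamma$ and $\Gamma'$,
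\[
\cH(\fd_\Gamma)\cong\cH(\fd_{\Gamma'})\qquad\text{and}\qquad\overline{\cH}(\fd_\Gamma)\cong\overline{\cH}(\fd_{\Gamma'}).
\]
\end{enumerate}
\end{mainthm}

Both theorems are deduced from results on arbitrary Hecke data. Suppose that $S=S_1\sqcup J\sqcup K\sqcup S_2$, where $W_J$ is finite, $K$ commutes with $J$, and $s_1s_2$ has infinite order for all $s_i\in S_i$. Conjugating only $S_2$ by the longest element of $W_J$ gives a new Coxeter generating set, called a \emph{twist} of $S$. This operation is due to Brady, McCammond, M\"uhlherr and Neumann \cite{BMMN}, who showed that it can change the Coxeter diagram but preserves the Artin group. We categorify their isomorphism.

\begin{mainthm}
If $\fd=(W,S,V)$ is a Hecke datum and $S'$ is a twist of $S$, then $\fd'=(W,S',V)$ is a Hecke datum and
\[
\cH(\fd')\cong\cH(\fd)\qquad\text{and}\qquad\overline{\cH}(\fd')\cong\overline{\cH}(\fd).
\]
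\end{mainthm}

A twist preserves the set of reflections, and so preserves reflection faithfulness. Hence Theorem~A also fails for general reflection faithful real representations, which is Soergel's original setting.

The colimit presentation of the affine Hecke category by Tao and Travkin \cite{TT} makes it plausible that functors can be glued along parabolic subcategories. We do not use such a presentation. Instead we construct an explicit monoidal tilting subcategory of $\cH(\fd)$. Two ingredients are known: the orthogonality formula of Libedinsky and Williamson \cite{LW}, and the rule for commuting a half twist past a generator, see \cite[Section~5]{CM} and \cite{EH}. We combine them with normal forms in an amalgamated product.

Our last result is a converse to Theorem~C. The terminology is recalled in Subsection~\ref{sscox}.

\begin{mainthm}
Let $\fd=(W,S,V)$ and $\fd'=(W',S',V')$ be Hecke data over any field.
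\begin{enumerate}[$($i$)$]
\item If $\cH(\fd)\cong\cH(\fd')$, then there are a group isomorphism $\varphi:W\to W'$ and a $\varphi$-equivariant isomorphism $V\to V'$ such that $\varphi(S)$ and $S'$ are angle-compatible.
\item If $S$ is twist-rigid, for instance if its Coxeter matrix has no entry $\infty$, then $\cH(\fd)\cong\cH(\fd')$ if and only if $\fd\cong\fd'$.
\item If the twist conjecture holds for $(W,S)$, then $\cH(\fd)\cong\cH(\fd')$ if and only if $\fd'$ is isomorphic to a datum obtained from $\fd$ by finitely many twists.
\end{enumerate}
\end{mainthm}

We do not prove the twist conjecture, so the classification in (iii) is conditional for general $(W,S)$. See \cite{MW,HP} for cases of the conjecture beyond the twist-rigid one. All other statements above are unconditional.

Section~\ref{secprel} collects the necessary background. Theorem~C is proved in Section~\ref{secconstr}. In Section~\ref{secangles} we read off reflections and angles from the trace on the Hecke algebra and obtain Theorem~D. Section~\ref{secKM} contains the proofs of Theorems~A and~B and an example.

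\section{Preliminaries}\label{secprel}

The grading shift is given by $M(1)^i=M^{i+1}$ and the homological shift is $[1]$. We put $\Hom^\bullet(M,N)=\bigoplus_j\Hom(M,N(j))$. A generator of degree $j$ contributes $v^j$ to a graded rank.

\subsection{Coxeter generating sets}\label{sscox}

Two Coxeter generating sets $S,S'$ of $W$ are \emph{angle-compatible} if they define the same reflections and every two-element subset of $S$ which generates a finite group is conjugate to a subset of $S'$.

A twist is \emph{elementary} if $J$ is irreducible, $K$ consists of all elements of $S\setminus J$ commuting with $J$, and $S_1,S_2$ are non-empty. If $S$ admits no elementary twist, it is \emph{twist-rigid}. The \emph{twist conjecture} \cite{Mu} for $(W,S)$ states that every Coxeter generating set which is angle-compatible with $S$ is conjugate to one obtained from $S$ by finitely many elementary twists. Caprace and Przytycki \cite[Theorem~1.1]{CP} proved that, if $S$ is twist-rigid, every such generating set is conjugate to $S$.

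\subsection{The Hecke algebra}

Let $\bH$ be the Hecke algebra of $(W,S)$ over $\mZ[v^{\pm1}]$, with standard basis $\{H_w\}$ and quadratic relation
\[
H_s^2=1+tH_s,\qquad t=v^{-1}-v.
\]
Define a form $\langle\cdot,\cdot\rangle$, linear in the first argument, by letting $\langle H_w,h\rangle$ be the coefficient of $H_w$ in the image $\overline{h}$ of $h$ under the bar involution. Then $\tau=\langle\cdot,1\rangle$ is the usual trace, with $\tau(H_w)=\delta_{w,e}$. At $v=1$ the form becomes the one on $\mZ W$ for which $W$ is orthonormal.

\subsection{Soergel bimodules}

As $V$ need not be faithful, we use Abe's version \cite{Ab1} of Soergel bimodules. Let $V$ be a finite dimensional $\Bbbk W$-module on which $s-1$ has rank one for all $s\in S$. Let $R$ be the symmetric algebra of $V$, with $V$ in degree $2$, and let $Q$ be its field of fractions.

An object of $\cC$ is a graded $R$-bimodule $M$, free of finite rank on either side, with a bimodule decomposition
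\[
M\otimes_RQ=\bigoplus_{w\in W}M^w_Q,\qquad mf=w(f)m\quad\text{for }m\in M_Q^w,\ f\in R.
\]
Morphisms are the bimodule maps of degree zero which preserve the decompositions. The category $\cC$ is monoidal under $\otimes=\otimes_R$ and does not depend on $S$.

Let $R_w$ be $R$ with right action twisted by $w$, placed in the component $w$. For a reflection $r$, put $B_r=R\otimes_{R^r}R(1)$, with components $e$ and $r$. This object is self-dual, and $R_w\otimes B_r\otimes R_{w^{-1}}\cong B_{wrw^{-1}}$. There are exact sequences
\begin{equation}\label{ses}
0\to R_r(-1)\to B_r\to R(1)\to0,\qquad 0\to R(-1)\to B_r\to R_r(1)\to0.
\end{equation}

\begin{definition}
The triple $\fd=(W,S,V)$ is a \emph{Hecke datum} if, for all distinct $s,u\in S$ with $su$ of finite order $m$, there is a morphism $B_s\otimes B_u\otimes\cdots\to B_u\otimes B_s\otimes\cdots$, with $m$ factors on each side, which preserves $1\otimes\cdots\otimes1$. An isomorphism of Hecke data is an isomorphism of Coxeter systems with a compatible isomorphism of representations.
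\end{definition}

Reflection faithful representations give Hecke data, and for them one recovers the categories of \cite{So}. Next, consider a generalised Cartan matrix $A=(a_{su})$ and a lattice $X$ with linearly independent $\alpha_s\in X$ and with $\alpha_s^\vee\in X^*$, such that $\alpha_s^\vee(\alpha_u)=a_{su}$. If all $\alpha_s$ and $\alpha_s^\vee$ remain non-zero over $\Bbbk$, the Weyl group acting on $\Bbbk\otimes X$ is a Hecke datum by \cite{Ab2}. These are the \emph{Kac--Moody data}.

Let $\cS=\cS(\fd)$ be the full subcategory of $\cC$ generated by $R$ and the $B_s$, $s\in S$, under tensor products, grading shifts, sums and summands. We use the following results from \cite[Sections~3 and~4]{Ab1}, which go back to \cite{So}.
\begin{enumerate}[(S1)]
\item The category $\cS$ is Krull--Schmidt. Its split Grothendieck ring is $\bH$, with $[R(1)]=v$ and $[B_s]=H_s+v$. The class of an object has non-negative coefficients in the standard basis.
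\item Let $B\in\cS$. Let $M$ be an object of $\cS$, or let $M=R_w(-\ell(w))$ and $[M]:=H_w$. Then $\Hom^\bullet(M,B)$ is a free $R$-module of graded rank $\langle[M],[B]\rangle$.
\end{enumerate}
At $v=1$ we have $[B]=\sum_w\dim_Q(B_Q^w)\,w$, as both sides define ring homomorphisms which agree on the $B_s$.

Put $\cH=\cK^b(\cS)$ and $\overline{\cH}=\cK^b(\overline{\cS})$. Here $\overline{\cS}$ has the same objects as $\cS$ and graded morphism spaces $\Hom^\bullet(B,B')\otimes_R\Bbbk$. An equivalence $\Psi$ \emph{respects the grading shift} if it comes with an isomorphism $\Psi\circ(1)\cong(1)\circ\Psi$. In the monoidal case we require this isomorphism to be compatible with the tensor product in both variables.

\subsection{Rouquier complexes}

For $s\in S$, let $F_s$ be the complex $B_s\to R(1)$, with $B_s$ in position zero. By the rank one computations in \cite{Ro}, it is invertible in $\cH$, with inverse $R(-1)\to B_s$. We have a distinguished triangle and an isomorphism
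\begin{equation}\label{rankone}
R(1)[-1]\to F_s\to B_s\to R(1),\qquad F_s\otimes B_s\cong B_s(-1).
\end{equation}
For a reduced expression $w=s_1\cdots s_l$, put $F_w=F_{s_1}\otimes\cdots\otimes F_{s_l}$ and $N_w=R_w(-l)$. By \eqref{ses}, there is a quasi-isomorphism $N_w\to F_w$. In the reflection faithful case, the following lemma is due to Libedinsky and Williamson \cite{LW}. We include a proof for our setting.

\begin{lemma}\label{lemrep}
For all $X\in\cH$, the map $\Hom_{\cH}(F_w,X)\to\Hom_{\cK^b(\cC)}(N_w,X)$ is bijective. Consequently, $F_w$ does not depend on the reduced expression, and
\begin{equation}\label{vanish}
\Hom^\bullet(F_w,R[i])=0\qquad\text{for all }w\ne e\text{ and }i\in\mZ.
\end{equation}
\end{lemma}

\begin{proof}
We use induction on $l$, the case $l=0$ being trivial. Write $w=xs$ with $s=s_l$ and factor our map as $N_w\to N_x\otimes F_s\to F_x\otimes F_s$. The second arrow induces a bijection, by the induction hypothesis for $X\otimes F_s^{-1}$.

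For the first arrow, it is enough to show that $\Hom^\bullet(-,B)$, with $B\in\cS$, is exact on
\[
0\to N_w\to N_x\otimes B_s\to N_x(1)\to0.
\]
It is left exact. Write $\overline{[B]}=\sum_yh_yH_y$. By (S2) and the self-duality of $B_s$, the three graded ranks are $h_w$, $h_w+vh_x$ and $vh_x$. So exactness follows by comparing dimensions in each degree. The two consequences follow from the Yoneda lemma and from $\Hom^\bullet(R_w,R)=0$ for $w\neq e$.
\end{proof}

\subsection{Tilting subcategories}

We need the monoidal form of a standard result, see \cite{BK,Ke}.

\begin{lemma}\label{lemtilt}
Let $\cA$ be an additive $\Bbbk$-linear category and $\cT\subset\cK^b(\cA)$ a full additive subcategory with $\Hom(T,T'[i])=0$ for all $T,T'\in\cT$ and $i\ne0$. Then the inclusion extends to a fully faithful triangulated functor $\cK^b(\cT)\to\cK^b(\cA)$. If $\cA$ is monoidal and $\cT$ is a monoidal subcategory, this functor is monoidal. It respects any grading shift on $\cA$ which preserves $\cT$.
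\end{lemma}

\begin{proof}
Let $\mathbf{T}$ be the dg category of the complexes belonging to $\cT$. Truncating its morphism complexes gives quasi-equivalences $\mathbf{T}\leftarrow\tau_{\le0}\mathbf{T}\to\cT$. They induce equivalences between the homotopy categories of one-sided twisted complexes. For $\cT$ this homotopy category is $\cK^b(\cT)$. For $\mathbf{T}$ it embeds fully into $\cK^b(\cA)$ by totalisation.

In the monoidal case, $\tau_{\le0}\mathbf{T}$ is closed under tensor products of morphisms and contains the associativity and unit constraints. So both quasi-equivalences are monoidal. The usual formula for the tensor product of complexes extends these structures to twisted complexes, compatibly with totalisation. All these constructions commute with the grading shift.
\end{proof}

\section{Construction of monoidal equivalences}\label{secconstr}

Fix a Hecke datum $\fd$ and a decomposition $S=S_1\sqcup J\sqcup K\sqcup S_2$ as in the introduction. Let $w_J$ be the longest element of $W_J$ and put
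\[
w^*=w_Jww_J,\qquad E=J\sqcup K,\qquad S'=S_1\sqcup E\sqcup S_2^*,\qquad F=F_{w_J}.
\]
With $W_i=W_{S_i\cup E}$, we have $W=W_1*_{W_E}W_2$. Since $E^*=E$, the set $E\cup S_2^*$ is a Coxeter generating set of $W_2$. Hence $S'$ is a Coxeter generating set of $W$ which gives the same amalgam. A pair in $S'$ generating a finite group lies in $S_1\cup E$ or in $(E\cup S_2)^*$, so it is conjugate to a pair in $S$. Therefore $\fd'=(W,S',V)$ is a Hecke datum.

For $r\in S'$, we define objects of $\cH(\fd)$ by
\begin{align}
T_r&=B_r,& G_r&=F_r&&\text{if }r\in S_1\cup E,\notag\\
T_r&=F\otimes B_{r^*}\otimes F^{-1},& G_r&=F\otimes F_{r^*}\otimes F^{-1}&&\text{if }r\in S_2^*.\label{defT}
\end{align}
Let $\cT$ be the full subcategory of $\cH(\fd)$ generated by $R$ and the $T_r$ under tensor products, grading shifts, sums and summands.

\begin{theorem}\label{thmtilt}
We have $\Hom(T,T'[i])=0$ for all $T,T'\in\cT$ and $i\ne0$. Taking zeroth cohomology gives a monoidal equivalence $\mathrm{H}^0:\cT\to\cS(\fd')$.
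\end{theorem}

We prepare the proof with three lemmata. The first is the bimodule form of the commutation relation between shuffling and projective functors in \cite[Corollary~5.2 and Proposition~5.3]{CM}, see also \cite{EH}.

\begin{lemma}\label{lemhalf}
Up to isomorphism, the formulae \eqref{defT} also hold for $r\in E$.
\end{lemma}

\begin{proof}
If $r\in K$, then $r^*=r$ and $F\otimes F_r\cong F_{w_Jr}\cong F_r\otimes F$. If $r\in J$, write $w_J=xr^*=rx$. Then $F\cong F_x\otimes F_{r^*}\cong F_r\otimes F_x$. In both cases we find $F\otimes F_{r^*}\otimes F^{-1}\cong F_r$.

The space of chain maps $R(1)[-1]\to F_s$ is one-dimensional, and there are no homotopies since $\Hom(R(1),B_s)=0$. By \eqref{rankone}, the cone of any non-zero morphism $R(1)[-1]\to F_s$ is thus $B_s$. Conjugation by $F$ is a triangulated auto-equivalence which fixes $R(1)$. So it sends $B_{r^*}$ to $B_r$.
\end{proof}

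By Lemmata~\ref{lemrep} and~\ref{lemhalf}, the $G_r$ satisfy the braid relations of $S'$. We can therefore define $G_w$, for $w\in W$, by means of any reduced expression in $S'$. Then
\begin{equation}\label{Gfactors}
G_w\cong F_w\quad\text{for }w\in W_1,\qquad G_w\cong F\otimes F_{w^*}\otimes F^{-1}\quad\text{for }w\in W_2.
\end{equation}

In the next two lemmata, $\{i,j\}=\{1,2\}$. Put $Y_i=W_i\setminus W_E$. Let $Z_i$ be the set of non-empty products whose factors lie alternately in $Y_i$ and $Y_j$, starting on the left with $Y_i$. The normal form theorem for amalgams gives $W=W_E\sqcup Z_1\sqcup Z_2$. We also have
\begin{equation}\label{pingpong}
Y_i\,(Z_j\cup\{e\})\subset Z_i,\qquad W_EZ_j=Z_j.
\end{equation}

\begin{lemma}\label{lemcoset}
Write $w=gx$, where $g\in W_i$ and $x$ is the shortest element of $W_iw$, with respect to either $S$ or $S'$. Then $x\in Z_j\cup\{e\}$, and $w\in Z_i$ if and only if $g\in Y_i$.
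\end{lemma}

\begin{proof}
By \eqref{pingpong}, the second claim follows from the first. We prove the first, for both values of $i$, by induction on the length of $x$. Let $x\ne e$ and write $x=g'x'$, with $g'\in W_j$ and $x'$ shortest in $W_jx$. All left descents of $x$ lie in $Y_j$, so $g'\ne e$. Left descents of $g'$ are left descents of $x$, so $g'\notin W_E$. By induction $x'\in Z_i\cup\{e\}$, whence $x\in Z_j$.
\end{proof}

For $Y\subset W$, let $\cD_Y$ be the triangulated subcategory of $\cH(\fd)$ generated by the grading shifts of the $F_y$, $y\in Y$.

\begin{lemma}\label{lemG}
We have $G_w\in\cD_{Z_i}$ for all $w\in Z_i$.
\end{lemma}

\begin{proof}
For $s\in S$, the category $\cD_{\{e,s\}}$ is generated by the shifts of $R$ and $B_s$. So it is closed under tensor products and contains $F_s^{\pm1}$. If $ys>y$, then $\cD_{\{y,ys\}}=F_y\otimes\cD_{\{e,s\}}$, and similarly on the left. As $Y_i$ is a union of double cosets of $W_E$, the category $\cD_{Y_i}$ is therefore stable under tensoring with $F_s^{\pm1}$, $s\in E$, on either side. By \eqref{Gfactors}, this gives
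\begin{equation}\label{Gg}
G_g\in\cD_{Y_i}\qquad\text{for all }g\in Y_i.
\end{equation}

Now take $z\in Z_j\cup\{e\}$ and write $z=gx$ as in Lemma~\ref{lemcoset}, with respect to $S$. Then $g\in W_E$, since $z\notin Z_i$. Using $F_y\otimes F_x\cong F_{yx}$ for $y\in W_i$, we find
\[
\cD_{Y_i}\otimes F_z=\cD_{Y_i}\otimes F_g\otimes F_x\subset\cD_{Y_ix}\subset\cD_{Z_i}.
\]
Hence
\begin{equation}\label{catpingpong}
\cD_{Y_i}\otimes\cD_{Z_j\cup\{e\}}\subset\cD_{Z_i}.
\end{equation}

Finally, take $w\in Z_i$ and write $w=gx$ as in Lemma~\ref{lemcoset}, this time with respect to $S'$. Then $g\in Y_i$ and $G_w\cong G_g\otimes G_x$. By induction on the length in $S'$, we have $G_x\in\cD_{Z_j\cup\{e\}}$. Now \eqref{Gg} and \eqref{catpingpong} give the result.
\end{proof}

\begin{corollary}\label{corG}
We have $\Hom^\bullet(G_w,R[i])=0$ for all $w\ne e$ and $i\in\mZ$.
\end{corollary}

\begin{proof}
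Apply \eqref{vanish}, using Lemma~\ref{lemG} if $w\notin W_E$ and \eqref{Gfactors} if $w\in W_E$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmtilt}]
Consider the complexes in $\cH(\fd)$ whose cohomology is concentrated in position zero and is free on either side. As complexes of one-sided modules, they are homotopy equivalent to their cohomology. They thus form a monoidal subcategory, closed under summands, on which $\mathrm{H}^0$ is a monoidal functor to $\cC$. By \eqref{ses}, this subcategory contains all $F_s^{\pm1}$. So it contains $\cT$, and we have $\mathrm{H}^0(T_r)\cong B_r$ for all $r\in S'$.

Each $T_r$ is self-dual, and monoidal functors preserve dualities. To prove the vanishing claim and the full faithfulness of $\mathrm{H}^0$, it is hence enough to study $\Hom^\bullet(T,R[i])$ for $T=T_{r_1}\otimes\cdots\otimes T_{r_n}$.

The statements in \eqref{rankone} hold for $G_r$ and $T_r$ in place of $F_s$ and $B_s$. If $wr>w$ with respect to $S'$, it follows that $G_w\otimes T_r$ is an extension of $G_w(1)$ by $G_{wr}$. If $wr<w$, then $G_w\otimes T_r\cong G_{wr}\otimes T_r(-1)$ is an extension of $G_{wr}$ by $G_w(-1)$. These are the rules for multiplication by $H'_r+v$ in the Hecke algebra of $(W,S')$. So $T$ is an iterated extension of grading shifts of the $G_w$, with graded multiplicities $h_w$ given by
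\[
(H'_{r_1}+v)\cdots(H'_{r_n}+v)=\sum_wh_wH'_w.
\]
Corollary~\ref{corG} now shows that $\Hom^\bullet(T,R[i])=0$ for $i\ne0$, and that $\Hom^\bullet(T,R)$ is free of graded rank $h_e$. By (S2) for $\fd'$, the target of
\begin{equation}\label{Hzero}
\mathrm{H}^0:\Hom^\bullet(T,R)\to\Hom^\bullet(\mathrm{H}^0(T),R)
\end{equation}
is free of the same graded rank. Thus \eqref{Hzero} is bijective as soon as it is injective.

For $B\in\cS(\fd)$, the natural map $\Hom^\bullet(B,R)\otimes_RQ\to\Hom_Q(B^e_Q,Q)$ is injective. Both sides have the same dimension by (S2), so it is bijective. Applying this to the terms of $T$ and taking cohomology gives
\[
\Hom^\bullet(T,R)\otimes_RQ\;\cong\;\Hom_Q(\mathrm{H}^0(T)^e_Q,Q).
\]
This isomorphism factors through the localisation of \eqref{Hzero}. As $\Hom^\bullet(T,R)$ is torsion-free, \eqref{Hzero} is injective.

So $\mathrm{H}^0$ is fully faithful on $\cT$. Idempotents split in $\cT$, since they split in the bounded homotopy category of $\cS(\fd)$. Hence the essential image of $\mathrm{H}^0$ is $\cS(\fd')$.
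\end{proof}

\begin{proof}[Proof of Theorem~C]
Theorem~\ref{thmtilt} and Lemma~\ref{lemtilt} give a fully faithful monoidal functor $\cH(\fd')\cong\cK^b(\cT)\to\cH(\fd)$. Its essential image is triangulated, monoidal and closed under summands. It contains $B_s$ for $s\in S_1\cup E$, and hence $F^{\pm1}$. It then also contains $B_s\cong F^{-1}\otimes T_{s^*}\otimes F$ for $s\in S_2$. So the functor is an equivalence.

For $T,T'\in\cT$, the graded morphism complex from $T$ to $T'$ is a bounded complex of free right $R$-modules. Its cohomology is free and concentrated in position zero. Taking cohomology therefore commutes with $-\otimes_R\Bbbk$. Thus the image of $\cT$ in $\overline{\cH}(\fd)$ is equivalent to $\overline{\cS}(\fd')$ and satisfies the hypothesis of Lemma~\ref{lemtilt}. It generates $\overline{\cH}(\fd)$ as a triangulated category, since $\cT$ generates $\cH(\fd)$. This gives the second equivalence.
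\end{proof}

\section{Recovering reflections and angles}\label{secangles}

Most of Theorem~D can be seen in the Grothendieck ring.

\begin{theorem}\label{thmhecke}
Let $\bH$ and $\bH'$ be the Hecke algebras of $(W,S)$ and $(W',S')$. Any isomorphism $\bH\to\bH'$ of $\mZ[v^{\pm1}]$-algebras which preserves $\langle\cdot,\cdot\rangle$ specialises at $v=1$ to a group isomorphism $\varphi:W\to W'$. The sets $\varphi(S)$ and $S'$ are angle-compatible.
\end{theorem}

The proof uses the following invariant. Let $\widehat{\bH}$ be the completion of $\mC\otimes\bH$ at $v=1$. It is a complete $\mC[[t]]$-algebra with $\widehat{\bH}/t\widehat{\bH}=\mC W$, and $\tau$ extends to a trace on it. Finite complete families of orthogonal idempotents lift from $\mC W$ to $\widehat{\bH}$, uniquely up to conjugation. So a unit $x\in\mC W$ of finite order has a lift $\tilde x$ of finite order, unique up to conjugation. We put
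\[
\theta(x)=\tau(\tilde x)\in\mC[[t]].
\]
This function is invariant under conjugation and satisfies $\theta(-x)=-\theta(x)$.

\begin{lemma}\label{lemrefl}
Let $w\in W$ have order two. Modulo $t^2$, we have $\theta(w)\equiv-t/2$ if $w$ is a reflection, and $\theta(w)\equiv0$ otherwise.
\end{lemma}

\begin{proof}
Take a reduced expression $w=s_1\cdots s_l$. The quadratic relation gives
\[
H_w^2=H_wH_{w^{-1}}=1+t\sum_{i=1}^lH_{s_1}\cdots H_{s_{i-1}}H_{s_i}H_{s_{i-1}}\cdots H_{s_1}.
\]
Modulo $t$, the last sum is the sum of all reflections $r$ with $\ell(rw)<\ell(w)$. We may take $\tilde w=H_w(H_w^2)^{-1/2}$, defined by the binomial series. As $\tau(H_w)=0$, we obtain
\[
\theta(w)\equiv-\frac t2\sum_{r}\delta_{wr,e}\pmod{t^2},
\]
with $r$ running over the same reflections. The element $w$ is among them precisely when it is a reflection.
\end{proof}

\begin{lemma}\label{lemrot}
Let $s,u\in S$ be distinct, with $su$ of finite order $m$. For $0<j<m$, we have
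\[
\theta\big((su)^j\big)\equiv\frac{j(m-j)}{2m}\,t^2\pmod{t^4}.
\]
\end{lemma}

\begin{proof}
We can choose the lift in the completed Hecke algebra of $\langle s,u\rangle$, which is a product of matrix algebras over $\mC[[t]]$. The character values of an element of finite order do not depend on $t$. Hence $\theta(x)=\sum_\chi\chi(x)/c_\chi$, where $\chi$ runs over the irreducible characters of $\langle s,u\rangle$ and $c_\chi$ is the Schur element.

Put $\zeta=\exp(2\pi\sqrt{-1}/m)$ and $d_k=2-\zeta^k-\zeta^{-k}$. By \cite[Theorem~8.3.4]{GP}, the two-dimensional character with $\chi(su)=\zeta^k+\zeta^{-k}$ has $c_\chi=m(1+t^2/d_k)$. For even $m$, the two linear characters with $\chi(su)=-1$ have $c_\chi=2m(1+t^2/4)$. The remaining two characters are trivial on $su$. Subtracting $\theta(e)=1$, we thus find
\[
\theta\big((su)^j\big)=1-\frac1m\sum_{k=1}^{m-1}\frac{1-\zeta^{jk}}{1+t^2/d_k}\equiv\frac{t^2}{m}f(j),\qquad\text{where }f(j)=\sum_{k=1}^{m-1}\frac{1-\zeta^{jk}}{d_k}.
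\]
We have $f(0)=f(m)=0$, and $f(j+1)-2f(j)+f(j-1)=-1$ for $0<j<m$. Therefore $f(j)=j(m-j)/2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmhecke}]
At $v=1$ we get a ring isomorphism $\mZ W\to\mZ W'$ which preserves the vectors of norm one. So it has the form $w\mapsto\varepsilon(w)\varphi(w)$, for a group isomorphism $\varphi$ and a character $\varepsilon:W\to\{\pm1\}$. As $\tau$ is preserved, we have $\theta(w)=\varepsilon(w)\theta(\varphi(w))$ for all $w$ of finite order. By Lemma~\ref{lemrefl}, $\varphi$ is a bijection on reflections and $\varepsilon$ is trivial on reflections. Hence $\varepsilon=1$.

A finite subgroup generated by two distinct reflections lies in a finite parabolic subgroup of rank two. Indeed, it lies in some finite parabolic subgroup, in which we can take the pointwise stabiliser of the intersection of the two reflecting hyperplanes. There are no proper inclusions between parabolic subgroups of equal rank. So the finite parabolic subgroups of rank two are the maximal finite subgroups generated by two distinct reflections, and $\varphi$ preserves them.

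Let $s,u\in S$ be distinct, with $su$ of finite order $m$. After composing $\varphi$ with a conjugation, we have $\varphi(\langle s,u\rangle)=\langle s',u'\rangle$ for some $s',u'\in S'$. Then $\varphi(su)=(s'u')^j$ with $0<j<m$. Lemma~\ref{lemrot} gives $j(m-j)=m-1$, so $j\in\{1,m-1\}$. Thus $\varphi(s)$ and $\varphi(u)$ are the reflections in the walls of a chamber of $\langle s',u'\rangle$, and this pair is conjugate to $\{s',u'\}$.
\end{proof}

\begin{proof}[Proof of Theorem~D]
Let $\Psi:\cH(\fd)\to\cH(\fd')$ be an equivalence. On graded endomorphisms of the unit objects, it gives an isomorphism of graded algebras $\psi:R\to R'$. In particular $\dim V=\dim V'$. By (S2),
\[
\langle[X],[Y]\rangle=(1-v^2)^{\dim V}\sum_{i,j}(-1)^i\dim\Hom(X,Y(j)[i])\,v^j.
\]
So Theorem~\ref{thmhecke} applies to the isomorphism of Grothendieck rings induced by $\Psi$, and provides $\varphi$.

Take $w\in W$ and $f\in V$. Right multiplication by $f$ and left multiplication by $w(f)$ agree on $N_w$. By Lemma~\ref{lemrep}, they are homotopic on $F_w$. Hence right multiplication by $\psi(f)$ and left multiplication by $\psi(w(f))$ agree on the cohomology of $\Psi(F_w)$.

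The class of $\Psi(F_w)$ at $v=1$ is $\varphi(w)$. So the complex $\Psi(F_w)^{\varphi(w)}_{Q'}$, where $Q'$ is the field of fractions of $R'$, has non-zero cohomology. On this complex, right multiplication by $\psi(f)$ is left multiplication by $\varphi(w)(\psi(f))$. Therefore $\psi(w(f))=\varphi(w)(\psi(f))$, which proves (i).

Conjugate generating sets give isomorphic Hecke data. So (ii) follows from (i) and \cite[Theorem~1.1]{CP}, while (iii) follows from (i) and Theorem~C.
\end{proof}

\begin{remark}
If $\Psi$ restricts to an equivalence $\cS(\fd)\to\cS(\fd')$, then $\varphi(S)=S'$. Indeed, let $s\in S$, $r=\varphi(s)$ and $B=\Psi(B_s)$. By (S1) and (S2), both $[B]$ and $\overline{[B]}$ have non-negative coefficients. Both specialise to $1+r$, so both lie in the span of $1$ and $H'_r$. As $\overline{H'_r}$ involves $H'_x$ for every $x\le r$, this forces $r\in S'$. The same applies to $\Psi^{-1}$. Hence the monoidal equivalences in Theorem~B for non-isomorphic trees cannot come from the additive categories.
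\end{remark}

\section{Kac--Moody data}\label{secKM}

\subsection{Characteristic zero}

Theorem~A follows from Theorem~D(i) and the next proposition. It is a form of the conjugacy theorem for root bases, see \cite[Proposition~5.9]{Kac} and \cite{HRT}. We give a direct proof, since in our situation the two sets of roots are only known to be proportional.

\begin{proposition}
Let $\Bbbk$ have characteristic zero. If $(W,S,V)$ and $(W,S',V)$ are Kac--Moody data with the same reflections, then $S$ and $S'$ are conjugate.
\end{proposition}

\begin{proof}
Join two reflections if they do not commute. The connected components of this graph generate the irreducible factors of $W$, for $S$ as well as for $S'$. We may therefore assume that both systems are irreducible.

Let $U\subset V$ be the rational span of the real roots for $S$. For a reflection $r$, the image of $r-1$ is spanned by the corresponding root of either system. After multiplying all simple roots $\alpha'_s$, $s\in S'$, by a common scalar, we may assume that one of them lies in $U$. Then all of them do, since $U$ is $W$-stable, the Dynkin diagram is connected, and $(1-s)\alpha'_u=a'_{su}\alpha'_s$.

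The real roots of the two systems now span the same set $\Omega$ of rays in $\mathbb{R}\otimes_{\mathbb{Q}}U$. Let $C$ and $C'$ be the simplicial cones spanned by the two sets of simple roots. Each ray in $\Omega$ lies in $C$ or $-C$, and in $C'$ or $-C'$. Each $w\in W$ changes these signs for only finitely many rays. Let $\Omega_\pm$ be the set of rays of $\Omega$ in $C\cap\pm C'$.

Suppose that $\Omega_+$ and $\Omega_-$ are both infinite. The cones
\[
L_\pm=\{x\mid wx\in C\cap\pm C'\text{ for all }w\in W\}
\]
are closed, convex and $W$-stable. They are non-zero, because $L_\pm$ contains every accumulation ray of $\Omega_\pm$. The operator $M=\sum_{s\in S}s$ preserves $L_\pm\setminus\{0\}$. By Brouwer's fixed point theorem, it has an eigenvector in each of the two cones. In the basis of simple roots for $S$, the matrix of $M$ is $|S|\cdot I-A$, which is non-negative and irreducible. By the Perron--Frobenius theorem, $M$ has only one eigenvector in $C$ up to scaling. So $L_+\cap L_-\ne0$, which contradicts $C'\cap-C'=0$.

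Replacing $C'$ by $-C'$ if necessary, we may thus assume that $\Omega_-$ is finite. If it is non-empty, it contains the ray of a simple root $\alpha_s$, $s\in S$, as otherwise $C\subset C'$. Passing from $S$ and $C$ to $sSs$ and $sC$ then removes exactly this ray from $\Omega_-$. After finitely many steps $\Omega_-$ is empty. Then $C$ and $C'$ contain the same rays of $\Omega$, so $C=C'$. Comparing extremal rays gives $S=S'$.
\end{proof}

\subsection{Positive characteristic}

For a generalised Cartan matrix $A$ of size $n$, let $X_A$ be the lattice with basis $\{\alpha_s,\omega_s\mid s\in S\}$. Define $\alpha_s^\vee(\alpha_u)=a_{su}$ and $\alpha_s^\vee(\omega_u)=\delta_{su}$. Over any field this gives a Kac--Moody datum $\fd_A$.

\begin{lemma}\label{lemreal}
Let $\dim V=2n$. Suppose that $\beta_s\in V$ and $\beta_s^\vee\in V^*$, $s\in S$, are two linearly independent families with $\beta_s^\vee(\beta_u)=a_{su}$ in $\Bbbk$. Then there is an isomorphism $V\cong\Bbbk\otimes X_A$ which takes $\beta_s$ to $\alpha_s$ and $\beta_s^\vee$ to $\alpha_s^\vee$.
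\end{lemma}

\begin{proof}
The span of the $\beta_s$ and the common kernel of the $\beta_s^\vee$ both have dimension $n$. So they have a common complement. Send the basis of this complement dual to the $\beta_s^\vee$ to the $\omega_s$.
\end{proof}

\begin{proof}[Proof of Theorem~B]
Say that a generalised Cartan matrix $A$ has \emph{shape} $\Gamma$ if it satisfies condition~(i). Then $su$ has order $3$ if $\{s,u\}$ is an edge, and infinite order for all other pairs.

Let $J$ be an edge of $\Gamma$, let $S_2$ be a union of connected components of $\Gamma\setminus J$, and let $K=\varnothing$. Conjugation by $w_J$ exchanges the two elements of $J$. So the twist $S'$ corresponds to the tree $\Gamma'$ obtained by reattaching each component in $S_2$ to the other end of $J$.

This move on trees is reversible. A tree which is not a star has an edge joining two vertices that are not leaves. Moving all branches from one of its ends to the other increases the number of leaves. Hence every tree with $n$ vertices can be reached from the star by such moves. It therefore suffices to construct, for $A$ of shape $\Gamma$, a matrix $A'$ of shape $\Gamma'$ such that $\fd_{A'}$ is isomorphic to the twist of $\fd_A$ whenever the characteristic divides $N$. Theorem~C then completes the proof.

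Put $\beta_r=\alpha_r$ for $r\in S_1\cup J$, and $\beta_r=-w_J\alpha_{r^*}$ for $r\in S_2^*$. Define $\beta_r^\vee$ in the same way. Then $r\in S'$ acts on $X_A$ by $x\mapsto x-\beta_r^\vee(x)\beta_r$. Both families remain linearly independent over any field, since the transition matrices from the $\alpha_s$ and $\alpha_s^\vee$ are triangular with diagonal entries $\pm1$.

The integers $b_{ru}=\beta_r^\vee(\beta_u)$ form the Gram matrix of the $\beta_r$ for the $W$-invariant symmetric form defined by $A$. Using this invariance and $w_J\alpha_j=-\alpha_{j^*}$ for $j\in J$, we see that $b_{rr}=2$ and that $b_{ru}=-1$ on all edges of $\Gamma'$. Define $A'$ by replacing each remaining pair of entries $b_{ru}=b_{ur}$ by an integer at most $-2$ in the same class modulo $N$. Then $A'$ has shape $\Gamma'$, so its Coxeter system is $(W,S')$. If the characteristic of $\Bbbk$ divides $N$, Lemma~\ref{lemreal} gives $\fd_{A'}\cong(W,S',\Bbbk\otimes X_A)$.
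\end{proof}

\subsection{An example in rank four}

Consider the matrices
\[
A=\begin{pmatrix}2&-1&-2&-2\\-1&2&-1&-2\\-2&-1&2&-1\\-2&-2&-1&2\end{pmatrix},\qquad
A'=\begin{pmatrix}2&-1&-2&-2\\-1&2&-1&-1\\-2&-1&2&-2\\-2&-1&-2&2\end{pmatrix},
\]
whose shapes are the path and the star. Twist the first with $J=\{s_2,s_3\}$ and $S_2=\{s_4\}$. Then $\alpha_4$ is replaced by $\beta_4=-\alpha_4-3\alpha_2-3\alpha_3$, whose products with $\alpha_1,\alpha_2,\alpha_3$ are $11,-1,-2$. The new Gram matrix is thus congruent to $A'$ modulo $13$. Consequently, $\cH(\fd_A)$ and $\cH(\fd_{A'})$ are equivalent in characteristic $13$. By Theorem~A, they are inequivalent in characteristic zero.

\end{document}
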